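\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{plain}
\newtheorem{bigcor}{Corollary}
\renewcommand{\thebigcor}{\Alph{bigcor}}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\arcsinh}{arcsinh}

\begin{document}

\title[Gluing of Hyperbolic String Vertices]{On the Gluing of Hyperbolic String Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Feynman diagrams built from the hyperbolic string vertices of Costello and Zwiebach produce every Riemann surface exactly once. This answers a question that they left open, and we find the exact range of the length parameter for which each surface carries the required metric. The gluing maps then form a compatible system of collars whose width does not depend on the genus or on the number of nodes.

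The main step shows that the metric of a Feynman diagram is the unique minimizer of the Liouville action under a lower bound on the systole.
\end{abstract}
\maketitle

\section{Introduction}
Closed string field theory assembles the moduli spaces $\M_{g,n}$ of Riemann surfaces from two kinds of pieces (see \cite{zwiebach}). The \emph{string vertices} are compact families of surfaces with a coordinate disc at each puncture. The \emph{propagator} is a flat cylinder, of arbitrary height and twist, along which two punctures are glued. A Feynman diagram is a collection of vertices joined by propagators, and it yields a Riemann surface.

A traditional requirement on the vertices is that the diagrams yield every surface exactly once (see \cite{sonoda_zwiebach}, \cite{zwiebach}). We call this the \emph{single cover property}. In genus zero it can be obtained from Jenkins--Strebel differentials. In higher genus, Wolf and Zwiebach \cite{wolf_zwiebach} derived it from metrics of minimal area, assuming that these exist, are complete, and are smooth near the punctures. Moosavian and Pius \cite{moosavian_pius} proposed to use hyperbolic metrics with cusps, which respect gluing only approximately.

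Costello and Zwiebach \cite{CZ} found an exact hyperbolic construction. Fix $L>0$. Their vertices consist of the hyperbolic surfaces with geodesic boundaries of length $L$ and without closed geodesics shorter than $L$. They proved that these vertices satisfy the geometric master equation when $L\le L_*=2\arcsinh 1$, and for all $L$ in genus zero. They also proved that the map from the space of diagrams to $\M_{g,n}$ has degree one. By a theorem of Mondello \cite{mondello}, this map is injective on the diagrams without propagators. The corner structure of the vertices was recently studied by Yu \cite{yu}.

The single cover property was left open in \cite{CZ}, where the work of Dumas and Wolf is cited as evidence for it. Inserting a flat cylinder along a geodesic is called grafting, and there are two classical injectivity theorems for this operation. Scannell and Wolf \cite{scannell_wolf} fix the heights and vary the hyperbolic surface. Dumas and Wolf \cite{dumas_wolf} fix the surface and vary the heights. Neither applies here. The surface and the heights of a diagram vary together, and one must also show that diagrams with different graphs do not overlap.

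In this paper, we prove the single cover property. Our point of view comes from Qin's work \cite{qin} on Morse theory. There a gluing map is treated as a collar of a stratum in a manifold with faces, and the associativity of gluing becomes the compatibility of these collars. The collars in \cite{qin} are chosen freely and are shrunk during an induction. Ours are dictated by the propagator and cannot be shrunk, so we use the idea in a different way. We attach compatible collars to the faces of a vertex \emph{from the outside}, with the heights of the propagators as collar parameters. The resulting manifold is the space of all diagrams. A variational principle shows that its map to Teichm\"uller space is injective, and the manifold structure then forces this map to be onto.

Let $L_0=1.8356\ldots$ be the positive solution of
\begin{equation}\label{L0}
2\sinh(L_0/4)\sinh(L_0/2)=1 .
\end{equation}
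It is larger than $L_*=1.7627\ldots$. Stated informally, our results are the following.

\begin{bigcor}
Suppose $L\le L_0$, or suppose $g=0$ and $L$ is arbitrary.

Then the Feynman diagrams of the hyperbolic string vertices cover $\M_{g,n}$ exactly once. The map from diagrams to surfaces is a homeomorphism, and it extends to the Deligne--Mumford compactification.
\end{bigcor}

\begin{bigcor}
Suppose $L\le L_0$, and $Y$ is a Riemann surface of finite type and negative Euler characteristic.

Then $Y$ has a unique conformal metric which is made of a hyperbolic part and flat cylinders of circumference $L$, joined along geodesics, with a half-infinite cylinder at each puncture, and whose underlying hyperbolic surface has no closed geodesic shorter than $L$. These metrics define an associative gluing rule. The bound $L_0$ is sharp in every positive genus.
\end{bigcor}

The variational principle has a byproduct, Theorem \ref{theorem_monotone}. It is an inequality for grafting along arbitrary measured laminations, and it contains the injectivity theorems of \cite{scannell_wolf} and \cite{dumas_wolf} as two special cases.

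We fix the definitions in Section \ref{section_moduli} and state the results in Section \ref{section_main}. Section \ref{section_general} proves the variational principle, which is more general than the uniqueness we need. Section \ref{section_face} studies the faces of the vertices and their collars. The proofs are completed in Section \ref{section_proof}, and Section \ref{section_byproduct} is devoted to the byproduct.

\section{Moduli Spaces}\label{section_moduli}
Here we recall the vertices and diagrams of \cite{CZ}, in the language of Teichm\"uller spaces.

Suppose $S$ is a connected oriented surface of genus $g$ with $n$ labelled punctures, and $2g-2+n>0$. Put $d=6g-6+2n$. A loop is \emph{essential} if it is not null-homotopic. In particular, a loop around a puncture is essential. A \emph{curve} is an isotopy class of essential simple loops which are not homotopic into a puncture. A \emph{multicurve} is a possibly empty set of curves with disjoint representatives.

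Let $\T(S)$ be the Teichm\"uller space of marked Riemann surfaces of type $(g,n)$. Let $\Mod$ be the mapping class group fixing the punctures, so that $\M_{g,n}=\T(S)/\Mod$. Let $\T_L(S)$ be the space of marked compact hyperbolic surfaces with interior $S$ whose boundary components are geodesics of length $L$. Write $\ell_\gamma(X)$ for the length of the geodesic of $X\in\T_L(S)$ in the class $\gamma$. Both $\T(S)$ and $\T_L(S)$ are homeomorphic to $\R^d$. Convergence of hyperbolic surfaces means convergence of Fenchel--Nielsen coordinates, including the boundary lengths.

\begin{definition}
The \emph{vertex} is
\[
\V_L(S)=\{X\in\T_L(S)\mid \ell_\gamma(X)\ge L \text{ for all curves }\gamma\}.
\]
\end{definition}

A shortest essential loop on $X$ is a simple closed geodesic, possibly a boundary component. Hence every essential loop on $X\in\V_L(S)$ has length at least $L$.

We shall use four standard facts (see \cite{buser}, \cite{farb_margalit}).

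(F1). Given $R>0$ and a compact set of marked hyperbolic surfaces, only finitely many curves have length at most $R$ somewhere on this set.

(F2). (Mumford compactness). Suppose $L_j\to L>0$ and $X_j\in\V_{L_j}(S)$. After applying suitable mapping classes, a subsequence converges to a point of $\V_L(S)$.

(F3). The action of $\Mod$ on $\T(S)$ is properly discontinuous.

(F4). On a compact subset of $\T(S)$, the moduli of embedded annuli whose cores are curves are bounded.

A \emph{weight} is a function $t$ from the set of curves to $[0,\infty]$ whose support is a multicurve. It is \emph{finite} if it omits the value $\infty$.

\begin{definition}
Suppose $X\in\T_L(S)$ and $t$ is a finite weight. Cut $X$ along each geodesic $\gamma$ in the support of $t$, and insert a flat cylinder of circumference $\ell_\gamma(X)$ and height $t(\gamma)$. Attach a half-infinite flat cylinder to each boundary component. Denote the resulting marked Riemann surface by $\gr(X,t)\in\T(S)$. Its metric is the \emph{grafted metric}, and the union $E$ of the closed cylinders is its \emph{Euclidean part}.

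If $t(\gamma)=\infty$, attach instead a half-infinite cylinder to each side of $\gamma$, and regard the two new punctures as a node.
\end{definition}

Near a boundary circle of $E$ there is a conformal coordinate $z=x+iy$ in which the grafted metric is $\rho|dz|$, with $\rho=1/\cos y$ for $y\le0$ and $\rho=1$ for $y\ge0$. Thus $\log\rho$ is $C^{1,1}$. The curvature, in the sense of distributions, is $0$ on $E$ and $-1$ elsewhere. Collapsing the cylinders along their vertical segments gives a $1$-Lipschitz homotopy equivalence $\gr(X,t)\to X$.

\begin{definition}\label{definition_F}
Let $\overline{\F}_L(S)$ be the set of pairs $(X,t)$, where $X\in\V_L(S)$ and $t$ is a weight supported on curves of length exactly $L$. It has the topology of convergence of $X$ and of each $t(\gamma)$. Let $\F_L(S)$ be the subspace on which $t$ is finite. Define
\[
\Phi:\F_L(S)\longrightarrow\T(S),\qquad \Phi(X,t)=\gr(X,t).
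\]
An \emph{$L$-metric} on a Riemann surface is a conformal metric isometric to the grafted metric of a point of $\F_L(S)$.
\end{definition}

A Feynman diagram consists of a multicurve $c$, a point of the vertex for each component of $S-c$, and a twist and a positive height for each curve of $c$, all taken up to mapping classes. Its graph is the dual graph of $c$. A propagator of height zero is absorbed into a larger vertex.

Gluing the vertices with the given twists produces some $X\in\T_L(S)$. Lemma \ref{lemma_short} will show that $X\in\V_L(S)$ if $g=0$ or $L\le L_0$. In these cases, $\F_L(S)/\Mod$ is therefore exactly the space of all Feynman diagrams of type $(g,n)$.

An $L$-metric also gives a coordinate at each puncture. If the half-infinite cylinder is $\{x+iy\mid x\in\R/L\mathbb{Z},\ y\ge0\}$, this coordinate is
\begin{equation}\label{coordinate}
z=\exp\big(2\pi i(x+iy)/L\big).
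\end{equation}
It is defined up to a phase, and it identifies the cylinder with the punctured unit disc.

\section{Main Theorems}\label{section_main}
Our first result is a uniformization theorem with a lower bound on the systole.

\begin{theorem}\label{theorem_metric}
(1). For every $L>0$, a Riemann surface of type $(g,n)$ carries at most one $L$-metric.

(2). All Riemann surfaces of type $(g,n)$ carry an $L$-metric if and only if $g=0$ or $L\le L_0$.
\end{theorem}

The next theorem is the single cover property.

\begin{theorem}\label{theorem_cover}
Suppose $g=0$ or $L\le L_0$.

(1). The map $\Phi:\F_L(S)\to\T(S)$ is a $\Mod$-equivariant homeomorphism. The coordinates \eqref{coordinate} depend continuously on the Riemann surface.

(2). Divide $\overline{\F}_L(S)$ by $\Mod$ and by the twists along the curves of infinite weight. Then grafting induces a homeomorphism from this quotient onto the Deligne--Mumford compactification $\overline{\M}_{g,n}$.
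\end{theorem}

By equivariance, the automorphism group of a diagram is that of the surface it produces. Thus the cover is single in the orbifold sense as well.

To state the associativity of gluing, we need the analogue of a broken trajectory. Suppose $c$ is a multicurve. A point of $\widehat{\T}_c$ consists of three things. The first is a Riemann surface of the topological type of $S-c$, all of whose ends are punctures. The second is, for each $\gamma\in c$, an orientation reversing isometry between the circles of tangent directions at the two punctures adjacent to $\gamma$. The third is a marking by $S$ of the surface obtained by attaching and identifying these circles, which takes each $\gamma\in c$ to its circle.

Twisting makes $\widehat{\T}_c$ a principal $\R^c$-bundle over $\prod_P\T(P)$, where $P$ runs over the components of $S-c$. In particular, $\widehat{\T}_\emptyset=\T(S)$. Put $\widehat{\T}(S)=\bigsqcup_c\widehat{\T}_c$.

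\begin{definition}\label{definition_gluing}
Suppose $g=0$ or $L\le L_0$. Define the \emph{gluing map}
\[
G_c:\widehat{\T}_c\times[0,1)^c\longrightarrow\widehat{\T}(S)
\]
as follows. Given $(\xi,\Lambda)$ with $\Lambda=(\lambda_\gamma)$, equip each component of $\xi$ with its $L$-metric. Let $z,z'$ be the coordinates \eqref{coordinate} at the punctures adjacent to $\gamma$. If $\lambda_\gamma>0$, remove $\{|z|<\sqrt{\lambda_\gamma}\}$ and $\{|z'|<\sqrt{\lambda_\gamma}\}$, and identify the two boundary circles by the given isometry. If $\lambda_\gamma=0$, leave the node unchanged.
\end{definition}

This is the usual plumbing $zz'=q$ with $|q|=\lambda_\gamma$. As an example, take three surfaces $Y_1,Y_2,Y_3$ to be glued in a row. One may ask whether
\[
(Y_1\#_{q_1}Y_2)\#_{q_2}Y_3=Y_1\#_{q_1}(Y_2\#_{q_2}Y_3).
\]
This is not a formality. The second gluing on the left uses the coordinate assigned to $Y_1\#_{q_1}Y_2$ as an abstract Riemann surface. The following theorem gives a positive answer. Its parts (2) and (3) are the two compatibility conditions of \cite{qin}.

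\begin{theorem}\label{theorem_gluing}
Suppose $g=0$ or $L\le L_0$, and $c'\subseteq c$ are multicurves.

(1). (Collars). The map $G_c$ is injective. The point $G_c(\xi,\Lambda)$ lies in $\widehat{\T}_{c'}$ exactly when $c'=\{\gamma\mid\lambda_\gamma=0\}$. The restriction of $G_c$ to $\widehat{\T}_c\times(0,1)^c$ is a homeomorphism onto an open subset of $\T(S)$.

(2). (Associativity). Suppose $\lambda_\gamma>0$ for $\gamma\in c-c'$. Let $\Lambda^0$ be obtained from $\Lambda$ by replacing the entries in $c'$ with zero. Then
\[
G_c(\xi,\Lambda)=G_{c'}\big(G_c(\xi,\Lambda^0),\Lambda|_{c'}\big).
\]

(3). (Products). Suppose $\Lambda$ vanishes on $c'$, and $P$ is a component of $S-c'$. Let $c_P$ consist of the curves of $c-c'$ in $P$. Then
\[
G_c(\xi,\Lambda)|_P=G_{c_P}(\xi|_P,\Lambda|_{c_P}).
\]
\end{theorem}

\begin{remark}
The collars are defined on whole strata and have width $1$ for every $S$ and $c$. Unlike those of \cite{qin}, they are only asserted to be topological. We make no claim about the differentiability of $\Phi^{-1}$.
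\end{remark}

Shrinking the weights by $(X,t)\mapsto(X,(1-s)t)$ gives the following consequence of Theorem \ref{theorem_cover}. For small $L$, an equivariant retraction onto the thick part was constructed by Ji and Wolpert \cite{ji_wolpert}. Ours involves no choices.

\begin{corollary}
Suppose $S$ is closed and $L\le L_0$. Then removing the flat cylinders of the $L$-metric defines a $\Mod$-equivariant strong deformation retraction of $\T(S)$ onto the set of hyperbolic surfaces of systole at least $L$.
\end{corollary}

\section{Generalization}\label{section_general}
We shall compare an $L$-metric with all conformal metrics, and not only with other $L$-metrics. The uniqueness in Theorem \ref{theorem_metric} will be a special case.

Suppose $Y$ is a Riemann surface of type $(g,n)$, and $\overline{Y}$ is the closed surface obtained by filling in the punctures. Fix a smooth conformal metric $\rho_0$ on $Y$ which equals $\frac{L}{2\pi}|dz|/|z|$ in some local coordinate at each puncture. Let $K_0$ and $dA_0$ be its curvature and area form. We write $\int|dw|^2$ for the Dirichlet integral, which is conformally invariant.

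\begin{definition}
A conformal metric $\sigma=e^u\rho_0$ is \emph{tame} if $u$ extends to a Lipschitz function on $\overline{Y}$ which vanishes at the punctures. Its \emph{Liouville action} is
\[
I(\sigma)=\frac12\int_Y|du|^2+\int_Y\Big(K_0u+\frac{e^{2u}-1}{2}\Big)dA_0 .
\]
\end{definition}

The integrals converge absolutely, since $u=O(|z|)$ at a puncture. On a closed surface this is the classical functional whose minimizer is the hyperbolic metric (compare \cite{OPS}).

Suppose $\rho=e^v\rho_0$ is the grafted metric of $Y=\gr(X,t)$, where $X\in\T_L(S)$ and $t$ is a finite weight. Near a puncture, $\rho=\frac{L}{2\pi}|d\zeta|/|\zeta|$ for another local coordinate $\zeta$. Hence $v=\log|z\zeta'(z)/\zeta(z)|$ extends harmonically across the puncture, with value $0$. Thus $\rho$ is tame and $v\in C^{1,1}(\overline{Y})$.

\begin{lemma}\label{lemma_identity}
Suppose $\rho$ is such a grafted metric, with area form $dA$ and Euclidean part $E$. Then every tame metric $\sigma=e^w\rho$ satisfies
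\begin{equation}\label{identity}
\begin{split}
I(\sigma)-I(\rho)={}&\frac12\int_Y|dw|^2+\frac12\int_Y(e^w-1)^2\,dA\\
&+\int_{Y-E}(e^w-1-w)\,dA+\int_E(e^w-1)\,dA .
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
Since $\sigma=e^{v+w}\rho_0$ and $dA=e^{2v}dA_0$, we have
\[
I(\sigma)-I(\rho)=\frac12\int_Y|dw|^2+\int_Y\big(\langle dv,dw\rangle_0+K_0w\big)dA_0+\int_Y\frac{e^{2w}-1}{2}\,dA .
\]
The curvature $K$ of $\rho$ satisfies $K\,dA=(K_0-\Delta_0v)\,dA_0$. By Green's formula on $\overline{Y}$, the middle integral is
\[
\int_YKw\,dA=-\int_{Y-E}w\,dA .
\]
In the last integral, substitute
\[
\frac{e^{2w}-1}{2}=\frac{(e^w-1)^2}{2}+(e^w-1).
\]
This gives \eqref{identity}.
\end{proof}

The first three terms on the right of \eqref{identity} are nonnegative. The last one measures a change of lengths. Indeed, suppose $C$ is a cylinder of $E$, foliated by the circles $C_y$ of height $y$. By Fubini's theorem,
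\begin{equation}\label{circles}
\int_C(e^w-1)\,dA=\int\big(\operatorname{length}_\sigma(C_y)-\operatorname{length}_\rho(C_y)\big)\,dy .
\end{equation}
Averaging over a family of shortest loops in this way is the device behind Beurling's criterion for extremal length, which is also used in \cite{wolf_zwiebach}.

\begin{theorem}\label{theorem_variational}
Suppose $L>0$ is arbitrary and $\rho$ is an $L$-metric on $Y$. Let $\mathcal{A}$ be the set of tame metrics on $Y$ in which every essential loop has length at least $L$. Then $\rho\in\mathcal{A}$, and every $\sigma=e^w\rho\in\mathcal{A}$ satisfies
\[
I(\sigma)-I(\rho)\ge\frac12\int_Y|dw|^2+\frac12\int_Y(e^w-1)^2\,dA .
\]
In particular, $\rho$ is the unique minimizer of $I$ on $\mathcal{A}$.
\end{theorem}
\begin{proof}
Let $\rho$ come from $(X,t)\in\F_L(S)$. The collapsing map $Y\to X$ takes essential loops to essential loops and does not increase lengths. Since $X\in\V_L(S)$, we get $\rho\in\mathcal{A}$.

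Each circle $C_y$ in $E$ is essential and has $\rho$-length $L$. Its $\sigma$-length is at least $L$. So \eqref{circles} is nonnegative for every cylinder of $E$, finite or half-infinite. Now apply Lemma \ref{lemma_identity}.
\end{proof}

\section{Face Structures}\label{section_face}
In this section we show that $\F_L(S)$ is a manifold and that $\Phi$ is continuous and proper. We begin with the short geodesics. For $L\le L_*$ and for $g=0$, the first assertion of the next lemma is in \cite{CZ}.

\begin{lemma}\label{lemma_short}
Suppose $X\in\T_L(S)$, and $c$ is a multicurve whose curves have length $L$. Suppose every curve which does not cross $c$ has length at least $L$.

(1). If $g=0$ or $L\le L_0$, then $X\in\V_L(S)$.

(2). If $g=0$ or $L<L_0$, then every curve which crosses $c$ has length greater than $L$.
\end{lemma}
\begin{proof}
We may assume $c\ne\emptyset$. Cut $X$ along $c$. Every essential loop in one of the pieces has length at least $L$.

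First, suppose $g=0$, and a simple closed geodesic $\beta$ of length at most $L$ crosses $c$. The dual graph of $c$ is a tree, and the pieces visited by $\beta$ form a subtree with at least two leaves. In each leaf, $\beta$ has an arc with both ends on the same curve of $c$. One of these two arcs has length at most $L/2$. Close it up by an arc of that curve of length at most $L/2$. The resulting loop lies in one piece, and it is essential because there are no geodesic bigons. It has corners, so its geodesic representative is shorter than $L$. This contradiction proves (1) and (2) for $g=0$.

Now let $g$ be arbitrary. Let $b\le L$ be the least length of an essential loop on $X$. Suppose a curve $\beta$ of length $b$ crosses some $\gamma\in c$. We claim that
\begin{equation}\label{crossing}
2\sinh(b/4)\sinh(L/2)\ge1 .
\end{equation}

By the collar theorem \cite[Chapter 4]{buser}, $\gamma$ has an embedded collar of half-width $r$, where $\sinh r\,\sinh(L/2)=1$. If $\beta$ crosses $\gamma$ at least twice, then $b\ge4r$, and \eqref{crossing} follows.

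Suppose $\beta$ crosses $\gamma$ once, at an angle $\theta$. The two curves fill a one-holed torus, whose boundary geodesic $\delta$ represents their commutator. The trace of this commutator is $2-4\sinh^2(\ell_\beta/2)\sinh^2(\ell_\gamma/2)\sin^2\theta$, and it equals $-2\cosh(\ell_\delta/2)$. Thus
\begin{equation}\label{torus}
\sinh(\ell_\beta/2)\sinh(\ell_\gamma/2)\sin\theta=\cosh(\ell_\delta/4).
\end{equation}
Since $\ell_\delta\ge b$, we get $\sinh(b/2)\sinh(L/2)\ge\cosh(b/4)$, which is \eqref{crossing}.

If $b<L$, then a shortest geodesic must cross $c$, and \eqref{crossing} gives $L>L_0$. This proves (1). If $b=L$ and a curve of length $L$ crosses $c$, then \eqref{crossing} gives $L\ge L_0$. This proves (2).
\end{proof}

Suppose $g=0$ or $L<L_0$. By Lemma \ref{lemma_short}, the curves of length $L$ on a point of $\V_L(S)$ are disjoint. So $\V_L(S)$ is a manifold with faces, the face of $\gamma$ being given by $\ell_\gamma=L$ (compare \cite{ji_wolpert}, \cite{yu}). The space $\F_L(S)$ is obtained by attaching an outer collar to each face, with parameter $t(\gamma)$. Graftings along disjoint curves commute, so these collars are compatible at the corners. This is what removes the corners.

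\begin{lemma}\label{lemma_manifold}
Suppose $g=0$ or $L<L_0$. Then $\F_L(S)$ is a nonempty topological manifold of dimension $d$ without boundary.
\end{lemma}
\begin{proof}
A surface with a pants decomposition by curves of length $L$ lies in $\V_L(S)$, by Lemma \ref{lemma_short}. So $\F_L(S)$ is nonempty.

Suppose $X\in\V_L(S)$. Let $c$ be the set of all curves of length $L$ on $X$. Applying (2) of Lemma \ref{lemma_short} to each of them, we see that $c$ is a multicurve. Extend it to a pants decomposition. By (F1), there is an open box $U$ around $X$, in the associated Fenchel--Nielsen coordinates, on which all curves outside $c$ are longer than $L$. The part of $\F_L(S)$ over $U$ therefore consists of the pairs $(X',t)$ such that $X'\in U$, $t$ is supported in $c$, and
\[
\ell_\gamma(X')-L\ge0,\qquad t(\gamma)\ge0,\qquad(\ell_\gamma(X')-L)\,t(\gamma)=0\qquad(\gamma\in c).
\]
The map $(a,t)\mapsto a-t$ is a homeomorphism from $\{a\ge0,\ t\ge0,\ at=0\}$ onto $\R$. Hence the functions $\ell_\gamma-L-t(\gamma)$ for $\gamma\in c$, together with the remaining Fenchel--Nielsen coordinates, identify this part with an open box in $\R^d$.
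\end{proof}

The next two lemmas hold for every $L>0$.

\begin{lemma}\label{lemma_continuous}
Suppose $L_j\to L$, and $X_j\in\T_{L_j}(S)$ converge to $X\in\T_L(S)$. Suppose the weights $t_j$ are supported in a fixed multicurve $c$ and converge to $t$. Then $\gr(X_j,t_j)\to\gr(X,t)$ in $\overline{\M}_{g,n}$. If all these weights are finite, the convergence holds in $\T(S)$.
\end{lemma}
\begin{proof}
Around each geodesic of $c$ and each boundary geodesic, take a thin collar $|y|\le y_0$ (one-sided at the boundary) in the coordinate in which the metric is $|dz|/\cos y$. Since the Fenchel--Nielsen coordinates converge, there are maps $X\to X_j$ preserving the markings, with bi-Lipschitz constants tending to $1$, which have the form $(x,y)\mapsto(a_jx,y)$ on these collars. Here $a_j\to1$ is the ratio of the lengths of the cores.

After grafting, the collar of $\gamma\in c$ is conformally a straight cylinder of height $2y_0+t(\gamma)$ in $\gr(X,t)$, and of height $2y_0+t_j(\gamma)$ in $\gr(X_j,t_j)$. If $t(\gamma)<\infty$, map the first onto the second affinely. On each half-infinite cylinder, continue to use $(x,y)\mapsto(a_jx,y)$. The dilatations of the resulting maps tend to $1$. This proves the convergence in $\T(S)$.

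If $t(\gamma)=\infty$, use the last formula on the two cylinders adjacent to $\gamma$, up to the height $t_j(\gamma)/2$. The maps are then defined on sets exhausting the complement of the nodes. Their dilatations tend to $1$, and their images omit only the pinched circles or nodes. This is convergence in $\overline{\M}_{g,n}$ (see \cite{hubbard_koch}).
\end{proof}

By (F1), a convergent sequence in $\overline{\F}_L(S)$ splits into finitely many subsequences on each of which the support of the weight is constant. Hence $\Phi$ and $\gr:\overline{\F}_L(S)\to\overline{\M}_{g,n}$ are continuous.

\begin{lemma}\label{lemma_proper}
(1). The space $\overline{\F}_L(S)/\Mod$ is compact.

(2). Suppose $L_j\to L$, $p_j\in\F_{L_j}(S)$ and $\Phi(p_j)\to Y$ in $\T(S)$. Then a subsequence of $p_j$ converges to some $p\in\F_L(S)$ with $\Phi(p)=Y$. In particular, $\Phi$ is proper.
\end{lemma}
\begin{proof}
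Take any sequence $p_j\in\overline{\F}_{L_j}(S)$ with $L_j\to L$. By (F2), after passing to a subsequence, $p_j=\phi_j\cdot(X_j,t_j)$ with $\phi_j\in\Mod$ and $X_j\to X\in\V_L(S)$. By (F1), we may assume that the $t_j$ have a common support. We may then assume $t_j\to t$, since $[0,\infty]$ is compact. The curves in this support have length $L$ on $X$, so $(X,t)\in\overline{\F}_L(S)$. This proves (1).

In the situation of (2), the surface $\Phi(p_j)$ contains an annulus of modulus $t_j(\gamma)/L_j$ whose core is a curve. By (F4), the weight $t$ is finite. By Lemma \ref{lemma_continuous}, $\Phi(X_j,t_j)\to\Phi(X,t)$. Since also $\phi_j\cdot\Phi(X_j,t_j)\to Y$, (F3) shows that a subsequence of $\phi_j$ is equal to a constant $\phi$. Take $p=\phi\cdot(X,t)$.
\end{proof}

\section{Proofs of the Main Theorems}\label{section_proof}

\begin{proof}[Proof of (1) of Theorem \ref{theorem_metric}]
By Theorem \ref{theorem_variational}, each $L$-metric on $Y$ is the unique minimizer of $I$ on $\mathcal{A}$. Neither $I$ nor $\mathcal{A}$ depends on the $L$-metric. So there is at most one.
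\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_cover}]
We proceed in four steps.

\textit{(I). The map $\Phi$ is injective for every $L$.}

Suppose $\Phi(X_1,t_1)=\Phi(X_2,t_2)$. There is a conformal map between the two surfaces which respects the markings. By (1) of Theorem \ref{theorem_metric}, it is an isometry of the grafted metrics. The Euclidean part is the closure of the set of points near which the metric is flat. So the isometry matches the cylinders, their heights and their vertical segments. It descends to an isometry $X_1\to X_2$ which respects the markings, and $t_1=t_2$.

\textit{(II). The case $g=0$ or $L<L_0$.}

By Lemma \ref{lemma_manifold} and Step (I), $\Phi$ is a continuous injection between manifolds of dimension $d$ without boundary. By invariance of domain, its image is open. By Lemma \ref{lemma_proper}, its image is closed. Since $\F_L(S)$ is nonempty and $\T(S)$ is connected, $\Phi$ is a homeomorphism.

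\textit{(III). The case $L=L_0$.}

Suppose $Y\in\T(S)$. Choose $L_j<L_0$ tending to $L_0$. By Step (II), $Y=\Phi(p_j)$ for some $p_j\in\F_{L_j}(S)$. By Lemma \ref{lemma_proper}, $Y=\Phi(p)$ for some $p\in\F_{L_0}(S)$. Thus $\Phi$ is a proper continuous bijection, and hence a homeomorphism.

Equivariance is clear from the definition. When $L_j=L$, the maps in the proof of Lemma \ref{lemma_continuous} are isometries on the half-infinite cylinders. So the surfaces converge together with their coordinate discs. This finishes the proof of (1).

\textit{(IV). The compactification.}

Suppose $c$ is a multicurve. Let $\overline{\F}_c\subseteq\overline{\F}_L(S)$ be the set on which $t$ is infinite exactly on $c$. Cutting along $c$ gives a map
\begin{equation}\label{cut}
\overline{\F}_c\longrightarrow\prod_P\F_L(P),
\end{equation}
where $P$ runs over the components of $S-c$. By (1) of Lemma \ref{lemma_short}, any points of the spaces $\F_L(P)$, glued with any twists, give a point of $\overline{\F}_c$. Hence \eqref{cut} is a principal $\R^c$-bundle under Fenchel--Nielsen twisting.

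Each $P$ has genus at most $g$, so (1) applies to it. It follows that every stable curve is of the form $\gr(X,t)$. It also follows that an isomorphism between two such curves is an isometry on each component, and so identifies the pairs obtained by cutting, as in Step (I). Thus two points of $\overline{\F}_L(S)$ give isomorphic stable curves exactly when they differ by a mapping class and by twists along the curves of infinite weight.

The induced map from the quotient to $\overline{\M}_{g,n}$ is therefore a continuous bijection. Its source is compact by Lemma \ref{lemma_proper}, and its target is Hausdorff. This proves (2).
\end{proof}

\begin{proof}[Proof of (2) of Theorem \ref{theorem_metric}]
The ``if'' part is contained in Theorem \ref{theorem_cover}. Suppose $g\ge1$ and $L>L_0$.

We first show that the once-punctured square torus $Y_0$ has no $L$-metric. Suppose it has one, coming from $(X,t)$. The automorphism $J$ of order four preserves this metric, by uniqueness. So $J$ preserves $t$. A nonempty multicurve on the once-punctured torus is a single curve, and $J$ preserves no curve, because it acts on $H_1(Y_0)=\mathbb{Z}^2$ by a quarter turn. Hence $t=0$, and $J$ acts on $X$ by an isometry.

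Let $\beta$ and $\gamma=J\beta$ be the geodesics parallel to the sides of the square. They have the same length $a$ and cross once. Since $J$ interchanges them, it fixes the crossing point and rotates about it by a right angle. So they cross orthogonally, and \eqref{torus} gives
\[
\sinh^2(a/2)=\cosh(L/4).
\]
On the other hand, $L>L_0$ gives
\[
\sinh^2(L/2)=2\sinh(L/4)\sinh(L/2)\cosh(L/4)>\cosh(L/4).
\]
Thus $a<L$, which contradicts $X\in\V_L$. This settles the type $(1,1)$.

For any other type with $g\ge1$, there is a stable curve in $\overline{\M}_{g,n}$ having $Y_0$ as a component. Suppose all surfaces in $\M_{g,n}$ carry $L$-metrics. The image of $\overline{\F}_L(S)$ in $\overline{\M}_{g,n}$ is compact, by Lemmas \ref{lemma_continuous} and \ref{lemma_proper}, and it contains the dense subset $\M_{g,n}$. So it contains this stable curve. But each component of $\gr(X,t)$ carries an $L$-metric when $(X,t)\in\overline{\F}_L(S)$. This is a contradiction.
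\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_gluing}]
Grafting defines a map $\Psi_c:\overline{\F}_c\to\widehat{\T}_c$. The vertical rays of the half-infinite cylinders identify the circles of directions with the geodesics of $c$, and this supplies the isometries and the marking. The map $\Psi_c$ is continuous by the proof of Lemma \ref{lemma_continuous}. It commutes with twisting, when twists are measured as angles. It covers the product of the homeomorphisms $\Phi:\F_L(P)\to\T(P)$. Since \eqref{cut} is a principal $\R^c$-bundle, $\Psi_c$ is a homeomorphism. Together the maps $\Psi_c$ give a bijection $\overline{\F}_L(S)\to\widehat{\T}(S)$.

Suppose $\xi=\Psi_c(X,t)$. By uniqueness, the $L$-metrics used in Definition \ref{definition_gluing} are the grafted metrics of $(X,t)$. By \eqref{coordinate}, the gluing at $\gamma$ leaves a flat cylinder of height $\frac{L}{2\pi}\log(1/\lambda_\gamma)$. Under the above bijection we therefore have
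\[
G_c\big((X,t),\Lambda\big)=(X,t_\Lambda),\qquad
t_\Lambda(\gamma)=
\begin{cases}
\frac{L}{2\pi}\log(1/\lambda_\gamma)&\gamma\in c,\\
t(\gamma)&\gamma\notin c,
\end{cases}
\]
where $\log(1/0)=\infty$.

This formula shows that $G_c$ is injective and satisfies the condition on strata. It maps $\overline{\F}_c\times(0,1)^c$ homeomorphically onto the open subset of $\F_L(S)$ on which $t(\gamma)>0$ for all $\gamma\in c$. With Theorem \ref{theorem_cover}, this gives (1). Both sides of (2) are equal to $(X,t_\Lambda)$. Both sides of (3) are equal to the restriction of $(X,t_\Lambda)$ to $P$.
\end{proof}

\section{A Byproduct}\label{section_byproduct}
Lemma \ref{lemma_identity} does not require the grafted curves to be short. In this section $S$ is closed, and we apply the lemma to arbitrary measured laminations.

We recall the facts that we need (see \cite{kamishima_tan}, \cite{kulkarni_pinkall} and the survey \cite{dumas}). Finite weights are dense in the space $\mathcal{ML}(S)$ of measured laminations. The length $\ell_t(X)=\sum_\gamma t(\gamma)\ell_\gamma(X)$ extends to a continuous function $\ell_\mu(X)$ of $\mu\in\mathcal{ML}(S)$. By a theorem of Thurston, grafting extends to a homeomorphism from $\T(S)\times\mathcal{ML}(S)$ onto the space of marked complex projective structures. Let $\gr(X,\mu)$ denote the underlying Riemann surface.

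Each projective structure has a $C^{1,1}$ conformal metric, its Thurston metric. It depends continuously on the structure in the uniform topology, and it is the grafted metric when $\mu$ is a weight. There is a $1$-Lipschitz collapsing map $\gr(X,\mu)\to X$ which respects the markings. On an open subset, it restricts to a projective isometry onto the complement of the support of $\mu$.

\begin{theorem}\label{theorem_monotone}
Suppose $\gr(X_1,\mu_1)=\gr(X_2,\mu_2)=Y$. Let $\rho_1|dz|$ and $\rho_2|dz|$ be the two Thurston metrics on $Y$. Then
\begin{equation}\label{monotone}
\begin{split}
&\ell_{\mu_1}(X_1)+\ell_{\mu_2}(X_2)-\ell_{\mu_1}(X_2)-\ell_{\mu_2}(X_1)\\
&\qquad\ge\int_Y\Big|d\log\frac{\rho_2}{\rho_1}\Big|^2+\int_Y(\rho_1-\rho_2)^2\,dx\,dy .
\end{split}
\end{equation}
The left side is positive unless $(X_1,\mu_1)=(X_2,\mu_2)$.
\end{theorem}
\begin{proof}
Let $D$ be the right side of \eqref{monotone}. We claim that
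\begin{equation}\label{half}
I(\rho_2)-I(\rho_1)\ge\tfrac12D+\ell_{\mu_1}(X_2)-\ell_{\mu_1}(X_1).
\end{equation}
If $\mu_1$ is a weight, this follows from \eqref{identity} and \eqref{circles}. Indeed, a loop in the class $\gamma$ has $\rho_2$-length at least $\ell_\gamma(X_2)$, by the collapsing map.

In general, choose finite weights $t_j\to\mu_1$. Realize $\gr(X_1,t_j)$ and $Y$ on one smooth surface, so that their hyperbolic metrics $h_j$ converge smoothly to the hyperbolic metric $h$ of $Y$. We regard these as length elements and use them as the reference metrics in the Liouville actions. Write the grafted metrics as $e^{u_j}h_j$, and write $\rho_1=e^uh$ and $\rho_2=e^vh$. Then $u_j\to u$ uniformly. The curvature of $e^{u_j}h_j$ lies in $[-1,0]$, so the Laplacians of $u_j$ are uniformly bounded. By elliptic estimates, $u_j\to u$ in $C^1$.

Apply \eqref{identity} and \eqref{circles} with $\rho=e^{u_j}h_j$ and $\sigma=e^vh_j$. A loop in the class $\gamma$ has $\sigma$-length at least $(1-\epsilon_j)\ell_\gamma(X_2)$, where $\epsilon_j\to0$ is independent of $\gamma$. So the last term of \eqref{identity} is at least $(1-\epsilon_j)\ell_{t_j}(X_2)-\ell_{t_j}(X_1)$. Discarding the third term and letting $j\to\infty$, we get \eqref{half}.

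Interchange the indices in \eqref{half} and add. The actions cancel, and we obtain \eqref{monotone}.

Suppose the left side of \eqref{monotone} is zero. Then $\rho_1=\rho_2$. By the above approximation, the curvature $K$ of this metric lies in $[-1,0]$ almost everywhere. Let $U_i\subseteq Y$ be the open set which collapses isometrically onto the complement of $\mu_i$ in $X_i$. It has area $-2\pi\chi(S)$, and $K=-1$ on it. By the Gauss--Bonnet theorem, $K=0$ almost everywhere outside $U_i$. Hence $U_1\cap U_2\ne\emptyset$.

On $U_1\cap U_2$, both projective structures are that of the hyperbolic metric $\rho_1$. Their difference is a holomorphic quadratic differential on $Y$, so it vanishes identically. By Thurston's theorem, $(X_1,\mu_1)=(X_2,\mu_2)$.
\end{proof}

The left side of \eqref{monotone} vanishes when $\mu_1=\mu_2$, and also when $X_1=X_2$. The first case is the injectivity of $X\mapsto\gr(X,\mu)$, due to Scannell and Wolf \cite{scannell_wolf}. The second is the injectivity of $\mu\mapsto\gr(X,\mu)$, due to Dumas and Wolf \cite{dumas_wolf}. For two Feynman diagrams on a closed surface, we have $\ell_{t_1}(X_2)\ge\ell_{t_1}(X_1)$ and $\ell_{t_2}(X_1)\ge\ell_{t_2}(X_2)$, so the left side is nonpositive. Thus these two theorems and the injectivity of $\Phi$ for closed surfaces are three instances of one inequality.

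\end{document}
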